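\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\G}{\mathfrak{G}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Hf}{\mathfrak{H}}
\newcommand{\Kf}{\mathfrak{K}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\ds}{\mathsf{d}}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
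\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Op}{Op}

\title[The Hamiltonian structure of the Vlasov equation]{The Hamiltonian structure of the Vlasov equation: all smooth functionals, the optimal rate, and Coulomb forces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Miller, Nahmod, Pavlovi\'c, Rosenzweig and Staffilani derived the Hamiltonian structure of the Vlasov equation from the $N$-body problem, for smooth potentials and compactly supported states. Their limiting bracket was shown to be Poisson only on an algebra of polynomials. We prove that it is Poisson on all smooth functionals. We also prove that it is the limit of the classical and quantum $N$-body brackets, with all derivatives, at the optimal rate $N^{-1}+\hbar^2$, and we allow states without compact support. For singular potentials we show that the literal extension of their theorem is false, but that the Vlasov hierarchy is still Hamiltonian on a Poisson vector space for every even tempered distribution as potential. For Coulomb and Riesz forces without cutoff, we derive the Hamiltonian and the bracket from the Newtonian ones, find the exact range of exponents in which independent particles suffice, and show that double brackets cannot converge in the Coulomb case.
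\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A large cloud of particles interacting through an even pair potential $W$ is described by the \emph{Vlasov equation}
\begin{equation}\label{eq:Vl}
\partial_t\ga+v\cdot\nabla_x\ga-2(\nabla W*\rho)\cdot\nabla_v\ga=0,\qquad \rho=\int\ga\,dv,\qquad z=(x,v)\in\R^{2d}.
\end{equation}
Formally it is a Hamiltonian system \cite{IT,Mor,Gib,MW}. With $\{f,g\}_0=\nabla_xf\cdot\nabla_vg-\nabla_vf\cdot\nabla_xg$, its energy and bracket are
\begin{equation}\label{eq:Vlstr}
\Hc_{Vl}(\ga)=\ip{\tfrac12|v|^2+W*\rho,\ga},\qquad \{\Fc,\Gc\}_{Vl}(\ga)=\ip{\{\ds\Fc[\ga],\ds\Gc[\ga]\}_0,\ga}.
\end{equation}
The underlying particle system has the Hamiltonian
\[
H_N=\frac12\sum_{i=1}^N|v_i|^2+\frac1N\sum_{i\ne j}W(x_i-x_j).
\]
Marsden, Morrison and Weinstein \cite{MMW} found a Lie--Poisson structure for its BBGKY hierarchy and asked how structures such as \eqref{eq:Vlstr} descend from it.

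An answer was given by Miller, Nahmod, Pavlovi\'c, Rosenzweig and Staffilani \cite[Theorem 1.1]{MNPRS}, following the quantum work \cite{MeNPRS}. They join the Newton, Liouville and BBGKY phase spaces by Poisson morphisms. They then pass to a limit Lie algebra $\G_\infty$, and recover \eqref{eq:Vlstr} from the dual $\G_\infty^*$ by pulling back along $\ga\mapsto(\ga^{\otimes k})_{k\ge1}$.

Three points are left open there. First, $\G_\infty^*$ is only shown to be a \emph{weak} Poisson space in the sense of \cite{NST}, for the algebra generated by constants and linear functionals. Whether the bracket of two smooth functionals is smooth is singled out as unresolved in \cite[Section 2.3]{MNPRS}. The general theory of Gl\"ockner \cite{Gl1,Gl2} needs a topology that is determined by compact sets, and we shall see that $\G_\infty^*$ does not have one. Second, the potential is smooth and the states have compact support \cite[Remark 1.2]{MNPRS}. This excludes the Coulomb potential and Maxwellians. Third, a derivation from the $N$-body Schr\"odinger equation, with commuting limits $N\to\infty$ and $\hbar\to0$, is proposed in \cite[Section 1.4]{MNPRS}.

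Like \cite{MNPRS}, this paper concerns geometric structure and not the convergence of solutions. For the latter, see \cite{GP} on the joint limit and \cite{DJ,NN} on singular forces. The two-dimensional Coulomb case is proved in \cite{DJ}, and the three-dimensional case is recorded as open in \cite{NN}.

\subsection{Informal description of main results}
We address all three points. Precise statements are in Section \ref{sec:blue}.

\begin{theorem}[Informal statement]\label{thm:inf}
\leavevmode
\begin{description}
\item[All smooth functionals] The space $\G_\infty^*$ is a Poisson vector space, and every map in the derivation is a morphism of Poisson vector spaces. This holds for compactly supported states and for rapidly decreasing states.
\item[The joint limit] For any two smooth functionals, the classical and quantum $N$-particle brackets converge to the Vlasov hierarchy bracket, locally uniformly with all derivatives. The rate is $N^{-1}+\hbar^2$, it is optimal, and the two limits commute.
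\item[Singular potentials] If $W$ is not smooth, then $\Hc_{Vl}$ is not smooth on any one-particle Lie--Poisson space whose observables are functions. Nevertheless, one Poisson vector space makes the Vlasov hierarchy Hamiltonian for every even $W\in\Sc'(\R^d)$, and its structure pulls back to \eqref{eq:Vlstr}.
\item[Coulomb and Riesz forces] Let $W=|x|^{-s}$ with $s<d-1$, without cutoff. The Newtonian brackets of observables as singular as the energy converge to their Vlasov brackets along an independent sample from which $o(N)$ particles are deleted. No deletion is needed if and only if $s<(3d-2)/4$. For the Coulomb potential this means $d\le5$. Double Coulomb brackets fail to converge along every sequence of configurations.
\end{description}
\end{theorem}

\subsection{Method of proof}
Near a given point, finitely many derivatives of a smooth functional are controlled by a single seminorm. This fact is known; see the introduction and Section 1 of \cite{Gl2}. We use it to move the Lie--Poisson construction into Banach spaces. The Lie bracket then only has to preserve equicontinuous sets, and compact sets play no role. The result extends the characterization of Banach Lie--Poisson spaces by Odzijewicz and Ratiu \cite{OR} to all barrelled spaces. Its estimates are uniform over families of brackets, which gives the rate.

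The combinatorics of hierarchies comes from \cite{MMW,MNPRS}, and the order $1/N$ is already visible in the coefficients of \cite{MNPRS}. We organize it by treating all particle numbers at once, as in Lenard's theory of correlation functions \cite{Len}. Our singular observables are a classical version of the operators with the good mapping property in \cite{MeNPRS}. The Riesz limit combines Hoeffding's law of large numbers with an analysis of close pairs.

\subsection{Future directions}
The results for singular potentials are classical only, and the Riesz limit comes without a rate. We also prove nothing about the convergence of flows. It would be interesting to know whether the failure for double Coulomb brackets has a dynamical consequence.

\section{Blueprint of the paper}\label{sec:blue}

\subsection{Lie--Poisson spaces}
Let $E$ be a real Hausdorff locally convex space with dual $E'$. As in \cite{MNPRS}, a map $\Fc$ on $E$ is \emph{smooth} if it is continuous and all directional derivatives $\ds^k\Fc[x](h_1,\dots,h_k)$ exist and are jointly continuous. We call $E$ a \emph{Poisson vector space} if $\Cc^\infty(E)$ carries a Lie bracket obeying the Leibniz rule, and each $\Gc\in\Cc^\infty(E)$ has a smooth vector field $X_\Gc$ with $\ds\Fc(X_\Gc)=\{\Fc,\Gc\}$ for all $\Fc$. A \emph{Poisson morphism} is a smooth map whose pullback preserves brackets.

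A Lie bracket on $E'$ gives the candidate
\begin{equation}\label{eq:LP}
\{\Fc,\Gc\}(x)=\ip{[\ds\Fc[x],\ds\Gc[x]],x}.
\end{equation}
Consider two conditions on a bilinear map $b:E'\times E'\to E'$.
\begin{enumerate}
\item[(A1)] If $A\subset E'$ is equicontinuous, so is $b(A,A)$.
\item[(A2)] For $\mu\in E'$ and $x\in E$ there is $b^*(\mu,x)\in E$ such that $\ip{b(\lambda,\mu),x}=\ip{\lambda,b^*(\mu,x)}$ for all $\lambda\in E'$.
\end{enumerate}

\begin{theorem}\label{thm:crit}
If a Lie bracket on $E'$ satisfies \textup{(A1)} and \textup{(A2)}, then \eqref{eq:LP} makes $E$ a Poisson vector space. If $E$ is barrelled, then \textup{(A2)} alone is necessary and sufficient.
\end{theorem}

In particular, a separately continuous bracket suffices when $E$ is reflexive. So the $k^\infty$ hypothesis can be dropped from the version of Gl\"ockner's theorem used in \cite{MNPRS}.

For a family of smooth maps $u_\alpha$ on $E$, we write \emph{$u_\alpha=O(\varepsilon_\alpha)$ in $\Cc^\infty$} if the following holds. For every $x_0\in E$, $n\in\N$ and continuous seminorm $r$ on the target, there are a constant $C$ and a continuous seminorm $q$ such that, for all $\alpha$,
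\[
r\big(\ds^ku_\alpha[x](h_1,\dots,h_k)\big)\le C\varepsilon_\alpha\, q(h_1)\cdots q(h_k)\qquad\text{if }0\le k\le n,\ q(x-x_0)<1.
\]

\subsection{Observables and states}
We treat two settings together. In the \emph{compact setting}, a weight is any continuous function $w\ge1$ on $\R^{2d}$, and $\hbar=0$. In the \emph{tempered setting}, a weight is $w=\ip z^m$ with $m\in\N$ and $\ip z=(1+|z|^2)^{1/2}$, and $\hbar\in[0,1]$. A weight $w$ and a sequence $c_n\ge1$ define the \emph{box}
\[
B_k(w,c)=\Big\{f\in\Cc^\infty((\R^{2d})^k):\ |\partial_{z_1}^{\alpha_1}\cdots\partial_{z_k}^{\alpha_k}f|\le\prod_{i=1}^kc_{|\alpha_i|}w(z_i)\ \text{ for all }\alpha_1,\dots,\alpha_k\Big\}.
\]
Let $\Oc_k$ be the union of the boxes, and call a set \emph{bounded} if it lies in a box. The space $\g_k$ of \emph{observables} consists of the symmetric functions in $\Oc_k$. The space $\g_k^*$ of \emph{states} consists of the linear forms on $\g_k$ that are continuous for pointwise convergence on each bounded set. A state is paired with $f\in\Oc_k$ through the average $\Sym f$ over permutations. The topology of $\g_k^*$ is given by the seminorms $p_B(\ga)=\sup_{f\in B}|\ip{f,\ga}|$, with $B$ a box.

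In the compact setting these are exactly the spaces of \cite{MNPRS}, by Lemma \ref{lem:box}. In the tempered setting the states include all Schwartz functions and all measures with finite moments.

Let $\Lambda=\nabla_x\cdot\nabla_{v'}-\nabla_v\cdot\nabla_{x'}$, acting in all particle variables. For $\hbar>0$ the \emph{Moyal bracket} is
\[
\{f,g\}_\hbar(z)=\tfrac2\hbar\sin\big(\tfrac\hbar2\Lambda\big)f(z)g(z')\big|_{z'=z}.
\]
It is the Weyl symbol of $(i\hbar)^{-1}[\Op_\hbar f,\Op_\hbar g]$. We give $\g_N$ the Lie bracket $N\{\cdot,\cdot\}_\hbar$.

\subsection{Hierarchies and their limit}
For $N\in\N\cup\{\infty\}$ set $\G_N=\bigoplus_{k=1}^N\g_k$, and give $\G_N^*=\prod_{k=1}^N\g_k^*$ the product topology. Write $f_{(j_1,\dots,j_k)}=f(z_{j_1},\dots,z_{j_k})$ and $(N)_k=N(N-1)\cdots(N-k+1)$. For $f\in\g_\ell$, $g\in\g_j$ and $1\le r\le\min(\ell,j)$, put
\[
f\wedge_rg=\binom\ell r\binom jr r!\,\Sym\{f_{(1,\dots,\ell)},g_{(1,\dots,r,\ell+1,\dots,\ell+j-r)}\}_\hbar\in\g_{\ell+j-r}.
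\]
For $F=(f^{(\ell)})$ and $G=(g^{(j)})$ in $\G_\infty$, define
\begin{equation}\label{eq:br}
[F,G]_{N,\hbar}^{(k)}=\sum_{\ell+j-r=k}C^N_{\ell jr}\,f^{(\ell)}\wedge_rg^{(j)},\qquad C^N_{\ell jr}=\frac{N\,(N)_{\ell+j-r}}{(N)_\ell(N)_j}.
\end{equation}
Here $C^N_{\ell jr}=0$ if $\ell+j-r>N$, and $C^\infty_{\ell jr}=\mathbf 1_{r=1}$. Let $\{\cdot,\cdot\}_{N,\hbar}$ be the associated bracket \eqref{eq:LP}. For finite $N$ only the first $N$ components enter \eqref{eq:br}. So $\{\cdot,\cdot\}_{N,\hbar}$ is a bracket on $\G_N^*$, and it acts on $\G_\infty^*$ with the remaining components as parameters. For $N=\infty$ and $\hbar=0$ it is the Vlasov hierarchy bracket of \cite{MNPRS}.

\begin{theorem}\label{thm:poisson}
In both settings, \eqref{eq:br} is a Lie bracket. The spaces $\g_N^*$ for $N<\infty$, and $\G_N^*$ for $N\le\infty$, are Poisson vector spaces.
\end{theorem}

\begin{theorem}\label{thm:rate}
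Let $\Fc,\Gc\in\Cc^\infty(\G_\infty^*)$. As families indexed by all pairs $(N,\hbar)$ with $N\le\infty$,
\[
\{\Fc,\Gc\}_{N,\hbar}-\{\Fc,\Gc\}_{\infty,\hbar}=O(N^{-1}),\qquad\{\Fc,\Gc\}_{N,\hbar}-\{\Fc,\Gc\}_{N,0}=O(\hbar^2)\qquad\text{in }\Cc^\infty.
\]
The Hamiltonian vector fields of $\Gc$ obey the same estimates. There are $\Fc,\Gc,\Ga$ such that
\[
|\{\Fc,\Gc\}_{N,\hbar}(\Ga)-\{\Fc,\Gc\}_{\infty,0}(\Ga)|\ge N^{-1}+\hbar^2\qquad\text{for all }N\ge2\text{ and all }\hbar.
\]
\end{theorem}

Let $P_k^n$ be the set of $k$-tuples of distinct elements of $\{1,\dots,n\}$. Define
\[
\ep_{k,n}f=\frac1{(n)_k}\sum_{\mathbf j\in P_k^n}f_{\mathbf j},\qquad\iota_\ep F=\sum_{k\le N}\ep_{k,N}f^{(k)}\in\g_N.
\]
The transpose of $\ep_{k,n}$ takes the $k$-particle marginal.

\begin{remark}\label{rem:their}
The finite-$N$ bracket of \cite{MNPRS} differs slightly from \eqref{eq:br}. It moves $f^{(\ell)}\wedge_rg^{(j)}$ to the component $k=\min(\ell+j-1,N)$ by means of $\ep_{\ell+j-r,k}$. The two Poisson brackets agree at every hierarchy of marginals, and the $O(N^{-1})$ estimate holds for both. We prefer \eqref{eq:br} because it generates the BBGKY equations on all of $\G_N^*$, with no compatibility condition between the components.
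\end{remark}

\subsection{Morphisms and flows}
For $Z=(z_1,\dots,z_N)$, $f\in\g_N$ and a symmetric $\psi\in\Sc(\R^{dN};\mathbb C)$, set
\[
\ip{f,\iota_{Lio}Z}=f(Z),\qquad\iota_{EM}Z=\frac1N\sum_i\delta_{z_i},\qquad\ip{f,\iota_{Wig}\psi}=(\psi,\Op_\hbar(f)\psi)_{L^2}.
\]
Thus $\iota_{Wig}\psi$ is the Wigner function of $\psi$. Let $\iota_{mar}:\g_N^*\to\G_N^*$ be the transpose of $\iota_\ep$. Let $\iota:\g_1^*\to\G_\infty^*$ be the map $\iota(\ga)=(\ga^{\otimes k})_{k\ge1}$.

\begin{theorem}\label{thm:morph}
The maps $\iota_{mar}$ and $\iota$ are Poisson morphisms. For $\hbar=0$, so are $\iota_{Lio}$ and $\iota_{EM}$, where $(\R^{2d})^N$ has the bracket $N\{\cdot,\cdot\}_0$. For $\hbar>0$, the map $\iota_{Wig}$ is smooth and pulls back the bracket of $\g_N^*$ to that of the symplectic form $\omega=\frac{2\hbar}N\operatorname{Im}(\cdot,\cdot)_{L^2}$.
\end{theorem}

Let $K(z)=\frac12|v|^2$ and $V(z_1,z_2)=W(x_1-x_2)$. For $2\le N\le\infty$, put $\W_N=(K,(1-\frac1N)V,0,\dots)$. The BBGKY hierarchy, tested against $f\in\g_\ell$, reads
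\begin{equation}\label{eq:BBGKY}
\frac d{dt}\ip{f,\ga^{(\ell)}}=\Big\langle\Big\{f,\sum_{i\le\ell}K_i+\frac1N\sum_{i\ne j\le\ell}V_{ij}\Big\}_\hbar,\ga^{(\ell)}\Big\rangle+2\Big(1-\frac\ell N\Big)\sum_{i\le\ell}\ip{\{f,V_{i,\ell+1}\}_\hbar,\ga^{(\ell+1)}}.
\end{equation}
For $N=\infty$ this is the Vlasov hierarchy if $\hbar=0$, and the Hartree hierarchy in Wigner variables if $\hbar>0$.

\begin{theorem}\label{thm:flow}
Let $W$ be even with $V\in\g_2$. Hamilton's equation for $\ip{\W_N,\cdot}$ on $\G_N^*$ is \eqref{eq:BBGKY}. For finite $N$, the pullback of this functional by $\iota_{mar}$ is $\ip{H_N/N,\cdot}$, which generates the Liouville equation. The pullback of $\ip{\W_\infty,\cdot}$ by $\iota$ is $\Hc_{Vl}$, which generates \eqref{eq:Vl}. For $\hbar>0$, the last two equations are replaced by the von Neumann and Hartree equations.
\end{theorem}

\subsection{Singular potentials}\label{ssec:sing}
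Here we use the tempered setting with $\hbar=0$. We first show that smoothness of $W$ cannot simply be dropped.

\begin{proposition}\label{prop:nogo}
Let $E$ be a locally convex space containing $\mathcal D=\Cc_c^\infty(\R^{2d})$. Suppose that the restrictions to $\mathcal D$ of the elements of $E'$ form a space of locally integrable functions that is stable under $\{\cdot,g\}_0$ for all $g\in\mathcal D$. If $W$ is an even distribution and $\Hc_{Vl}|_{\mathcal D}$ extends smoothly to $E$, then $W\in\Cc^\infty(\R^d)$.
\end{proposition}

At the one-particle level we therefore restrict to densities in $\Sc=\Sc(\R^{2d};\R)$ and to functionals with gradient in $\g_1$. For the hierarchy, no restriction on the functionals is needed.

Let $\h_k$ be the space of symmetric $k$-linear forms on $\Sc$ that can be written as
\[
f(\phi_1,\dots,\phi_k)=\int\phi_1\,\hat f(\phi_2,\dots,\phi_k)\,dz,
\]
where $\hat f:\Sc^{k-1}\to\g_1$ maps bounded sets to bounded sets. A subset of $\h_k$ is \emph{bounded} if this holds uniformly over the subset. Define $\h_k^*$ and its topology as for $\g_k^*$, using pointwise convergence on $\Sc^k$. Put $\Hf_\infty=\bigoplus_k\h_k$ and $\Hf_\infty^*=\prod_k\h_k^*$. For $\phi\in\Sc$, define $\iota(\phi)\in\Hf_\infty^*$ by
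\[
\ip{F,\iota(\phi)}=P_F(\phi):=\sum_kf^{(k)}(\phi,\dots,\phi).
\]

\begin{theorem}\label{thm:sing}
The bracket of $\G_\infty$ extends to a Lie bracket on $\Hf_\infty$ with the following properties.
\begin{enumerate}
\item[(a)] $\Hf_\infty^*$ is a Poisson vector space, and its elements are hierarchies of distributions.
\item[(b)] The map $\iota:\Sc\to\Hf_\infty^*$ is smooth. For all $\Fc,\Gc\in\Cc^\infty(\Hf_\infty^*)$, the pullbacks have gradients in $\g_1$ and $\{\iota^*\Fc,\iota^*\Gc\}_{Vl}=\iota^*\{\Fc,\Gc\}$.
\item[(c)] For every even $W\in\Sc'(\R^d)$ we have $\W_\infty\in\Hf_\infty$. The functional $\ip{\W_\infty,\cdot}$ generates the Vlasov hierarchy and pulls back to $\Hc_{Vl}$.
\end{enumerate}
\end{theorem}

It remains to derive this structure from the particle system. Let $d\ge2$ and $0\le s<d-1$, the range in which the force is locally integrable. Take $W=|x|^{-s}$, or $W=-\log|x|$ if $s=0$. The Coulomb case is $s=d-2$. Let $\Kf_s\subset\Hf_\infty$ consist of the hierarchies with components
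\[
f^{(k)}=\Sym(a+bV_{12}),\qquad a,b\in\Oc_k\quad(b=0\text{ if }k=1).
\]
This space contains $\G_\infty$ and the energies of both signs. If $Z$ is a configuration of $n$ particles with distinct positions, then $\iota_\ep F$, formed with $N=n$, is smooth near $Z$. We set
\[
F_{New}(Z)=\iota_\ep F(Z),\qquad\{F,G\}_{New}(Z)=n\{\iota_\ep F,\iota_\ep G\}_0(Z).
\]

\begin{theorem}\label{thm:riesz}
Let $z_1,z_2,\dots$ be independent with probability density $\phi\in\Sc$, and let $Z_N=(z_1,\dots,z_N)$. Form $\tilde Z_N$ by deleting from $Z_N$ every particle whose position is within $N^{-1/(d-1)}$ of another.
\begin{enumerate}
\item[(a)] In probability, the deleted fraction tends to $0$, and for all $F,G\in\Kf_s$,
\[
F_{New}(\tilde Z_N)\to P_F(\phi),\qquad\{F,G\}_{New}(\tilde Z_N)\to\{P_F,P_G\}_{Vl}(\phi).
\]
\item[(b)] With $Z_N$ in place of $\tilde Z_N$, the first limit always holds, and the second holds if $G\in\G_\infty$. The second holds for all $F,G\in\Kf_s$ if and only if $s<(3d-2)/4$.
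\item[(c)] Let $s=d-2$ and $Q_{ab}(z)=v^av^b$. The combination
\[
D=\frac12\sum_{a,b=1}^d[[V,Q_{ab}],Q_{ab}]-[[V,K],K]
\]
vanishes at every configuration with distinct positions when it is computed with the Newtonian bracket. Computed in $\Hf_\infty$, it satisfies $P_D(\phi)<0$.
\end{enumerate}
\end{theorem}

\subsection{Organization of paper}
Section \ref{sec:pre} collects the functional analysis and proves Theorem \ref{thm:crit}. Sections \ref{sec:N} and \ref{sec:inf} prove Theorems \ref{thm:poisson}, \ref{thm:rate} and \ref{thm:morph}. Section \ref{sec:flow} proves Theorem \ref{thm:flow}, and Section \ref{sec:sing} treats singular potentials.

\section{Background material}\label{sec:pre}

\subsection{Some functional analysis facts}

\begin{lemma}\label{lem:dual}
Let $\g$ be a Hausdorff locally convex space. Let $\mathcal B$ be a cover of $\g$ by absolutely convex compact sets such that the sum of any two lies in a third. Let $E$ be the space of linear forms that are continuous on each $B\in\mathcal B$, with the seminorms $p_B$. Then $E'=\g$, and the equicontinuous sets are the subsets of members of $\mathcal B$.
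\end{lemma}
\begin{proof}
The space $E$ contains $\g'$, so it separates the points of $\g$. Each $B$ is $\sigma(\g,E)$-compact, hence weakly closed in the algebraic dual of $E$. By the bipolar theorem, the linear forms on $E$ dominated by $p_B$ are exactly the elements of $B$. Every continuous seminorm on $E$ is dominated by some $p_B$.
\end{proof}

Let $S^m$ be the Fr\'echet space of smooth functions with $|\partial^\alpha f|\le C_\alpha\ip\cdot^m$ for all $\alpha$.

\begin{lemma}\label{lem:box}
\leavevmode
\begin{enumerate}
\item[(a)] Boxes are compact in $\Cc^\infty$, and on a box pointwise and $\Cc^\infty$ convergence agree. The duals of $\g_k^*$ and $\G_N^*$ are $\g_k$ and $\G_N$. The equicontinuous subsets of $\G_N$ are those contained in a finite sum of bounded subsets of the $\g_k$.
\item[(b)] In the tempered setting, a set is bounded exactly when it is bounded in some $S^m$. In the compact setting, a set is bounded exactly when it is bounded in $\Cc^\infty$, and $\g_k^*$ is the strong dual of the space of all symmetric smooth functions.
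\item[(c)] The tensor product $(\g_1^*)^k\to\g_k^*$ is continuous. It can be computed on $\Oc_k$ by iterated pairings in any order.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Compactness is the Arzel\`a--Ascoli theorem, and a compact topology agrees with any weaker Hausdorff one. Now apply Lemma \ref{lem:dual}. A continuous seminorm on a product involves only finitely many factors, which gives the statements on $\G_N^*$.

(b) Boxes are bounded in the stated spaces. Conversely, suppose that $|\partial^\alpha f|\le C_{|\alpha|}\prod_iw(z_i)$ with $C_n\ge1$ nondecreasing. Then $f\in B_k(w,c)$ with $c_n=C_{kn}$. This settles the tempered case.

For a bounded subset of $\Cc^\infty$, let $M(n,R)\ge1$ be a bound for the derivatives of order at most $n$ on $\{\max_i|z_i|\le R\}$, nondecreasing in both integers. Then $M(n,R)\le M(n,n)M(R,R)$, which is an estimate of the preceding form. Since convergent sequences are bounded, a linear form is continuous on boxes exactly when it is continuous for the Fr\'echet topology.

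(c) Write $B_k=B_k(w,c)$. For $f\in B_k$ and $\ga\in\g_1^*$, let $g(z')=\ip{f(z',\cdot),\ga}$. The difference quotients of $f$ in $z'$ stay in a multiple of $B_1$ and converge pointwise. So we may differentiate under the pairing, and $g\in p_{B_1}(\ga)B_{k-1}$. The map $f\mapsto g$ is pointwise continuous on $B_k$. Iterating, we get a form that is continuous on boxes and satisfies
\[
p_{B_k}(\ga_1\otimes\dots\otimes\ga_k)\le\prod_ip_{B_1}(\ga_i).
\]
On $\Cc_c^\infty$ the order of the pairings is irrelevant, by Fubini's theorem for distributions. Every $f\in\Oc_k$ is the pointwise limit of a bounded family of cutoffs $\chi(\cdot/R)f$, so the same holds on $\Oc_k$.
\end{proof}

We use the following facts from the Weyl calculus \cite[Theorems 4.16--4.18]{Zw}. For $f,g\in S^m$, the operator $\Op_\hbar f$ preserves Schwartz functions, and $\Op_\hbar f\Op_\hbar g$ has the symbol $e^{i\hbar\Lambda/2}(f\otimes g)|_{z'=z}$. This product is continuous from $S^m\times S^m$ to $S^{2m}$. The remainder after $n$ terms of its expansion in $\hbar\in(0,1]$ is $O(\hbar^n)$ in $S^{2m}$, uniformly on bounded sets.

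\begin{lemma}\label{lem:moyal}
The bracket $\{\cdot,\cdot\}_\hbar$ is a Lie bracket on $\Oc_k$, and it is pointwise continuous on products of boxes. As $f,g$ range over a box and $\hbar$ varies, both $\{f,g\}_\hbar$ and $\hbar^{-2}(\{f,g\}_\hbar-\{f,g\}_0)$, $\hbar>0$, stay bounded. The bracket commutes with relabelling, and a particle variable absent from $f$ or from $g$ acts as a parameter. In particular, functions of disjoint sets of particles commute.
\end{lemma}
\begin{proof}
For $\hbar=0$ this follows from the Leibniz rule and Lemma \ref{lem:box}. For $\hbar>0$, the Jacobi identity is that of commutators. The bounds follow from the expansion with $n=3$, because the even terms cancel in a commutator. On a bounded subset of $S^m$, convergence in $\Cc^\infty$ implies convergence in $S^{m+1}$, which gives the continuity. Finally, $\Lambda$ is a sum of commuting one-particle operators $\Lambda_i$, and $\Lambda_i(f\otimes g)=0$ unless both functions depend on $z_i$.
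\end{proof}

\subsection{Lie algebras and Poisson vector spaces}
For a continuous seminorm $p$ on $E$, let $E'_p$ be the Banach space of all $\lambda\in E'$ with $\|\lambda\|_p=\sup_{p(x)\le1}|\ip{\lambda,x}|<\infty$. We include the proof of the next lemma, although it is known \cite{Gl2}.

\begin{lemma}\label{lem:local}
Let $\Fc\in\Cc^\infty(E)$, $x_0\in E$ and $n\in\N$. For every sufficiently large continuous seminorm $p$,
\begin{equation}\label{eq:local}
|\ds^k\Fc[x](h_1,\dots,h_k)|\le p(h_1)\cdots p(h_k),\qquad1\le k\le n+2,
\end{equation}
on $U=\{x:p(x-x_0)<1\}$. Moreover, $x\mapsto\ds\Fc[x]$ is a $\Cc^n$ map from $U$ to $E'_p$, with $k$-th derivative $\ds^{k+1}\Fc[x](h_1,\dots,h_k,\cdot)$.
\end{lemma}
\begin{proof}
Continuity of $\ds^k\Fc$ at $(x_0,0,\dots,0)$ and multilinearity give \eqref{eq:local}. Let $x,x+h\in U$. In the norm that $p$ induces on $k$-linear forms, Taylor's formula on the segment gives
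\begin{align*}
\|\ds^k\Fc[x+h]-\ds^k\Fc[x]-\ds^{k+1}\Fc[x](h,\cdot)\|&\le\tfrac12p(h)^2&&(k\le n),\\
\|\ds^k\Fc[x+h]-\ds^k\Fc[x]\|&\le p(h)&&(k\le n+1).
\end{align*}
The first line shows that the derivatives exist, and the second that they are continuous.
\end{proof}

\begin{proposition}\label{prop:quant}
Let $b$ be a bilinear map satisfying \textup{(A1)} and \textup{(A2)}, and let $\Fc,\Gc\in\Cc^\infty(E)$. Then
\[
X_b(x)=b^*(\ds\Gc[x],x)\qquad\text{and}\qquad\Pi_b(x)=\ip{b(\ds\Fc[x],\ds\Gc[x]),x}
\]
are smooth. Suppose that $b$ ranges over a family of such maps, and that $\bigcup_bb(A,A)$ is equicontinuous whenever $A$ is. Then $X_b$ and $\Pi_b$ are $O(1)$ in $\Cc^\infty$.
\end{proposition}
\begin{proof}
Fix $x_0$ and $n$, and choose $p$ by Lemma \ref{lem:local} for both functionals. Let $r$ be any continuous seminorm. By (A1) there is a continuous seminorm $q\ge p$ with
\begin{equation}\label{eq:tri}
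|\ip{b(\lambda,\mu),x}|\le\|\lambda\|_r\|\mu\|_p\,q(x).
\end{equation}
By the Hahn--Banach theorem, $r(b^*(\mu,x))\le\|\mu\|_p\,q(x)$. Hence $b^*:E'_p\times E\to E$ is a continuous bilinear map. Taking $r=p$ shows that the trilinear form in \eqref{eq:tri} is continuous on $E'_p\times E'_p\times E$. By Lemma \ref{lem:local} and the chain rule, $X_b$ and $\Pi_b$ are $\Cc^n$ near $x_0$. Since $x_0$ and $n$ are arbitrary, they are smooth.

For a family, $q$ can be chosen independently of $b$. Let $q(x-x_0)<1$ and $k\le n$. By the product rule and \eqref{eq:local}, the $k$-th derivatives of $X_b$ and $\Pi_b$ are bounded by $2^k(q(x_0)+1+k)\prod_iq(h_i)$, in the seminorm $r$ and in absolute value respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Apply Proposition \ref{prop:quant} to the Lie bracket. It shows that $\{\Fc,\Gc\}$ and $X_\Gc=b^*(\ds\Gc,\cdot)$ are smooth, and $\ds\Fc(X_\Gc)=\{\Fc,\Gc\}$ by definition. Antisymmetry and the Leibniz rule are clear. The Jacobi identity is the usual computation, as in \cite{NST}. The product rule gives
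\[
\ds\{\Fc,\Gc\}(h)=\ip{[\ds\Fc,\ds\Gc],h}+\ds^2\Fc(h,X_\Gc)-\ds^2\Gc(h,X_\Fc).
\]
Taking $h=X_\Hc$, we obtain
\begin{equation}\label{eq:jac}
\{\{\Fc,\Gc\},\Hc\}(x)=\ip{[[\ds\Fc,\ds\Gc],\ds\Hc],x}+\ds^2\Fc(X_\Hc,X_\Gc)-\ds^2\Gc(X_\Hc,X_\Fc).
\end{equation}
In the cyclic sum, the first terms cancel by the Jacobi identity in $E'$. The others cancel by the symmetry of second derivatives.

Condition (A2) is necessary, because it says that the linear functional $\mu$ has a Hamiltonian vector at $x$. Now assume (A2), and let $E$ be barrelled. For fixed $x$, (A2) and antisymmetry show that $\ip{[\lambda,\mu],x}$ is separately continuous on $E'_p\times E'_p$. As $E'_p$ is a Banach space, this form is bounded. So if $A$ is the unit ball of $E'_p$, the set $[A,A]$ is pointwise bounded on $E$. By the Banach--Steinhaus theorem it is equicontinuous, which is (A1).
\end{proof}

\begin{remark}\label{rem:lin}
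The bracket \eqref{eq:LP} at a point depends only on first derivatives. By the chain rule, a smooth map is a Poisson morphism as soon as it preserves the brackets of linear functionals.
\end{remark}

\section{$N$-particle geometric structure}\label{sec:N}

\begin{proof}[Proof of Theorem \ref{thm:poisson} for $N<\infty$]
For $f\in\g_k$ let $\Sigma_nf=\sum_{\mathbf j\in P_k^n}f_{\mathbf j}$, which is $0$ if $k>n$. We claim that for $f\in\g_\ell$ and $g\in\g_j$,
\begin{equation}\label{eq:Sigma}
\{\Sigma_nf,\Sigma_ng\}_\hbar=\sum_{r=1}^{\min(\ell,j)}\Sigma_n(f\wedge_rg).
\end{equation}
Sort the pairs of tuples on the left by the number $r$ of common entries. Those with $r=0$ contribute nothing. A pair with $r\ge1$ is specified by the places of the common entries in each tuple, a matching between these places, and an element of $P^n_{\ell+j-r}$. There are $\binom\ell r\binom jrr!$ choices of places and matching. By the symmetry of $f$ and $g$, each choice gives the same sum. This proves \eqref{eq:Sigma}.

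Define $T:\G_N\to\prod_{n=1}^N\g_n$ by $(TF)_n=\sum_{k\le n}\frac N{(N)_k}\Sigma_nf^{(k)}$. It is triangular and $\Sigma_nf^{(n)}=n!f^{(n)}$, so it is injective. By \eqref{eq:Sigma} and the definition of $C^N_{\ell jr}$,
\[
(T[F,G]_{N,\hbar})_n=\{(TF)_n,(TG)_n\}_\hbar.
\]
Hence $[\cdot,\cdot]_{N,\hbar}$ is a Lie bracket. Since $(TF)_N=N\iota_\ep F$, we also get
\begin{equation}\label{eq:hom}
N\{\iota_\ep F,\iota_\ep G\}_\hbar=\iota_\ep[F,G]_{N,\hbar}=\sum_{\ell,j,r}C^N_{\ell jr}\,\ep_{\ell+j-r,N}(f^{(\ell)}\wedge_rg^{(j)}).
\end{equation}

By Lemma \ref{lem:moyal}, the bracket of $\g_N$ and each $\wedge_r$ preserve bounded sets and are pointwise continuous on them. By Lemma \ref{lem:box}(a), the first property gives (A1). The two together show that $f\mapsto\ip{f\wedge_rg,\ga}$ and $f\mapsto\ip{\{f,g\}_\hbar,\ga}$ are states, which gives (A2). Theorem \ref{thm:crit} now applies to $\g_N^*$ and $\G_N^*$.
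\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:morph}, except for $\iota$]
The maps $\ep_{k,N}$ preserve bounded sets and pointwise convergence, so $\iota_{mar}$ is continuous and linear. Boxes are bounded in $\Cc^\infty$, so Taylor's formula shows that $\iota_{Lio}$ and $\iota_{EM}$ are smooth. On linear functionals, the pullbacks by these three maps are $\iota_\ep$, the identity and $\ep_{1,N}$. Remark \ref{rem:lin} and \eqref{eq:hom} show that all three are Poisson morphisms.

The Wigner transform is a continuous quadratic map between Schwartz spaces, and Schwartz space maps continuously to $\g_N^*$. So $\iota_{Wig}$ is smooth. Let $f,g\in\g_N$ be the derivatives of $\Fc,\Gc$ at $\iota_{Wig}\psi$, and let $A=\Op_\hbar f$ and $B=\Op_\hbar g$. We take the inner product antilinear in its first argument. The derivative of $\iota_{Wig}^*\Fc$ at $\psi$ is $2\operatorname{Re}(A\psi,\cdot)=\omega(\frac N{i\hbar}A\psi,\cdot)$. The symplectic bracket of the pullbacks is therefore
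\[
\omega\big(\tfrac N{i\hbar}A\psi,\tfrac N{i\hbar}B\psi\big)=\tfrac N{i\hbar}(\psi,[A,B]\psi)=\ip{N\{f,g\}_\hbar,\iota_{Wig}\psi}.\qedhere
\]
\end{proof}

\section{$\infty$-particle geometric structure}\label{sec:inf}

\subsection{The Poisson vector space $\G_\infty^*$}
For fixed $\ell,j,r$, the definition of the coefficients gives
\begin{equation}\label{eq:C}
|C^N_{\ell jr}-\mathbf 1_{r=1}|\le C(\ell,j)/N\qquad\text{for all }N\in\N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:poisson} for $N=\infty$]
Fix three elements of $\G_\infty$. The Jacobi identity for $[\cdot,\cdot]_{N,\hbar}$ is a linear relation among finitely many functions that do not depend on $N$. Its coefficients converge by \eqref{eq:C}, so it passes to the limit. So does antisymmetry.

An equicontinuous subset of $\G_\infty$ has bounded components, which vanish beyond some index $M$. Its brackets have bounded components, which vanish beyond $2M-1$. This is (A1). For fixed $G$, $\Ga$ and $\ell$, the form $f\mapsto\sum_j\ip{f\wedge_1g^{(j)},\ga^{(\ell+j-1)}}$ on $\g_\ell$ is a finite sum of states. These states form an element of $\G_\infty^*$, which proves (A2). Apply Theorem \ref{thm:crit}.
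\end{proof}

\begin{remark}
In the compact setting, $\G_\infty^*$ is not a $k_\R$-space: it carries a discontinuous function that is continuous on every compact set. Hence it is not a $k^\infty$ space, and the hypothesis that could not be verified in \cite{MNPRS} is false.

To see this, take bump functions $\chi_n$ with locally finite supports and points $a_n$ with $\chi_n(a_n)=1$. Put
\[
\Phi(\Ga)=\sum_{n\ge2}\ip{\chi_n,\ga^{(1)}}\ip{1,\ga^{(n)}}.
\]
On a compact set the distributions $\ga^{(1)}$ have a common compact support, so the sum is finite and continuous there. But every neighbourhood of $0$ contains, for some $n$ and $t>0$, all $\Ga$ with $\ga^{(1)}=t\delta_{a_n}$, with $\ga^{(n)}$ arbitrary, and with the other components zero. So $\Phi$ is unbounded on it.
\end{remark}

\subsection{Convergence of the brackets}

\begin{proof}[Proof of Theorem \ref{thm:rate}]
Consider the bilinear maps
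\[
N\big([\cdot,\cdot]_{N,\hbar}-[\cdot,\cdot]_{\infty,\hbar}\big)\quad(N<\infty),\qquad\hbar^{-2}\big([\cdot,\cdot]_{N,\hbar}-[\cdot,\cdot]_{N,0}\big)\quad(\hbar>0).
\]
Each satisfies (A2). On an equicontinuous set only finitely many triples $(\ell,j,r)$ occur. By \eqref{eq:C} and Lemma \ref{lem:moyal}, the values of all these maps on that set lie in one equicontinuous set. Proposition \ref{prop:quant} gives the upper bounds. The same argument covers the bracket in Remark \ref{rem:their}, since the maps $\ep_{\ell+j-r,k}$ preserve bounded sets and are the identity for $r=1$.

For the lower bound, let $\mathsf x,\mathsf v$ be the first coordinates of $x,v$. Let $\Fc,\Gc$ be the linear functionals given by $(\mathsf x^3,\mathsf x_1\mathsf x_2,0,\dots)$ and $(\mathsf v^3,\mathsf v_1\mathsf v_2,0,\dots)$. The Moyal and Poisson brackets agree when one argument is quadratic. Moreover,
\begin{gather*}
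\{\mathsf x^3,\mathsf v^3\}_\hbar=9\mathsf x^2\mathsf v^2-\tfrac32\hbar^2,\\
\mathsf x_1\mathsf x_2\wedge_1\mathsf v_1\mathsf v_2=4\Sym(\mathsf x_2\mathsf v_3),\qquad\mathsf x_1\mathsf x_2\wedge_2\mathsf v_1\mathsf v_2=4\Sym(\mathsf x_1\mathsf v_1).
\end{gather*}
For $N\ge2$ we have $C^N_{222}=1-C^N_{221}=1/(N-1)$, and the other coefficients involved equal $1$. So for a compactly supported probability measure $\ga$,
\[
\big(\{\Fc,\Gc\}_{N,\hbar}-\{\Fc,\Gc\}_{\infty,0}\big)(\iota(\ga))=\frac4{N-1}\operatorname{Cov}_\ga(\mathsf x,\mathsf v)-\frac32\hbar^2.
\]
Choose $\ga$ with covariance $-1$.
\end{proof}

\subsection{The factorization map}

\begin{proof}[End of the proof of Theorem \ref{thm:morph}]
By Lemma \ref{lem:box}(c), each component of $\iota$ is a continuous polynomial, so $\iota$ is smooth. Let $f\in\g_\ell$ and $g\in\g_j$. The derivative of $\ga\mapsto\ip{f,\ga^{\otimes\ell}}$ is $\ell f_\ga$, where $f_\ga(z)=\ip{f(z,\cdot),\ga^{\otimes(\ell-1)}}$. By Remark \ref{rem:lin}, it suffices to show that
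\begin{equation}\label{eq:fact}
\ip{f\wedge_1g,\ga^{\otimes(\ell+j-1)}}=\ip{\{\ell f_\ga,jg_\ga\}_\hbar,\ga}.
\end{equation}
By Lemma \ref{lem:moyal}, the function paired on the left may be replaced by $\ell j\{f(\cdot,z'),g(\cdot,z'')\}_\hbar(z_1)$. For fixed $z_1$ and $b\in\g_1$, the form $a\mapsto\{a,b\}_\hbar(z_1)$ is a state. Lemma \ref{lem:box}(c) therefore lets us move the pairing in $z'$, and then the pairing in $z''$, inside the bracket. This gives \eqref{eq:fact}.
\end{proof}

\section{Hamiltonian flows}\label{sec:flow}

\begin{proof}[Proof of Theorem \ref{thm:flow}]
Hamilton's equation says that $\frac d{dt}\ip{f,\ga^{(\ell)}}=\ip{[f,\W_N]_{N,\hbar},\Ga}$ for all $\ell\le N$ and $f\in\g_\ell$. By the symmetry of $f$,
\[
f\wedge_1K=\sum_{i\le\ell}\{f,K_i\}_\hbar,\qquad f\wedge_1V=2\Sym\sum_{i\le\ell}\{f,V_{i,\ell+1}\}_\hbar,\qquad f\wedge_2V=\sum_{i\ne j\le\ell}\{f,V_{ij}\}_\hbar.
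\]
The corresponding coefficients are $C^N_{\ell11}=1$, $C^N_{\ell21}=\frac{N-\ell}{N-1}$ and $C^N_{\ell22}=\frac1{N-1}$, or their limits if $N=\infty$. Multiplying the last two by $1-\frac1N$ gives \eqref{eq:BBGKY}.

The definitions give $\iota_\ep\W_N=H_N/N$ and $\ip{\W_\infty,\iota(\ga)}=\Hc_{Vl}(\ga)$. Since $\ds\Hc_{Vl}[\ga]=K+2W*\rho$, Hamilton's equations on $\g_N^*$ and $\g_1^*$ are
\[
\tfrac d{dt}\ip{f,\ga}=\ip{\{f,H_N\}_\hbar,\ga}\qquad\text{and}\qquad\tfrac d{dt}\ip{f,\ga}=\ip{\{f,K+2W*\rho\}_\hbar,\ga}.
\]
These are the weak forms of the equations named in the theorem.
\end{proof}

\section{Singular potentials}\label{sec:sing}
In this section $\{\cdot,\cdot\}$, applied to functions on phase space, means $\{\cdot,\cdot\}_0$.

\subsection{The obstruction}

\begin{proof}[Proof of Proposition \ref{prop:nogo}]
Take $g$ equal to a coordinate function on a large ball and iterate. This shows that all derivatives of the functions in question are locally integrable, so these functions are smooth.

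Let $\Hc$ be the extension. There is a continuous seminorm $p$ such that
\[
2|\ip{V,\phi\otimes\psi}|=|\ds^2\Hc[0](\phi,\psi)|\le p(\phi)p(\psi)\qquad(\phi,\psi\in\mathcal D).
\]
The restriction map $E'_p\to\Cc^\infty(\R^{2d})$ has closed graph, so it sends the unit ball to a bounded set $B$. By the Hahn--Banach theorem, $p(\phi)=\sup_{f\in B}|\int f\phi|$. For $\chi\in\mathcal D$, integration by parts now shows that $p(\chi\cos(\xi\cdot z))$ and $p(\chi\sin(\xi\cdot z))$ decay faster than any power of $|\xi|$. Hence $(\chi\otimes\chi)V$ has a rapidly decreasing Fourier transform. So $V$, and with it $W$, is smooth.
\end{proof}

\subsection{The Poisson vector space $\Hf_\infty^*$}
Lemma \ref{lem:box}(c) and its proof give $\g_k\subset\h_k$.

\begin{lemma}\label{lem:kernel}
If $k\ge2$, $b\in\Oc_k$ and $W\in\Sc'(\R^d)$, then $\Sym(b\,W(x_1-x_2))\in\h_k$.
\end{lemma}
\begin{proof}
Choose $n$ with $|\ip{W,\Psi}|\le C\max_{|\beta|\le n}\sup_y\ip y^n|\partial^\beta\Psi(y)|$. Let $b$ lie in a box with weight $\ip z^m$. Pair $bW(x_1-x_2)$ with functions $\phi_l\in\Sc$ in all variables except $z_i$. After exchanging the labels $1$ and $2$ if necessary, we may assume $i\ne2$.

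Substitute $x_2=x_1-y$. The result is $\ip{W,\Psi_{z_i}}$, where $\Psi_{z_i}(y)$ is the integral of $b\prod_{l\ne i}\phi_l(z_l)$ over $v_2$ and over the $z_l$ with $l\ne i,2$. Since $\ip y\le2\ip{x_1}\ip{x_2}$,
\[
\ip y^n|\partial_y^\beta\partial_{z_i}^\alpha\Psi_{z_i}(y)|\le C_{\alpha\beta}\ip{z_i}^{m+n}.
\]
The constants are uniform for $\phi_l$ in a bounded set. So $z_i\mapsto\ip{W,\Psi_{z_i}}$ stays bounded in $S^{m+n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
\emph{Duality.} Assign a box $\beta(A)$ to each bounded set $A\subset\Sc$. The set of $f\in\h_k$ with $\hat f(A^{k-1})\subset\beta(A)$ for all $A$ is absolutely convex. It is compact for pointwise convergence, by Tychonoff's theorem and the compactness of boxes. Every bounded subset of $\h_k$ lies in such a set. By Lemma \ref{lem:dual}, the dual of $\Hf_\infty^*$ is $\Hf_\infty$, and the equicontinuous sets are those contained in finite sums of bounded sets.

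\emph{The bracket.} The polynomial $P_F$ has gradient and Hessian
\[
P_F'(\phi)=\sum_kk\hat f^{(k)}(\phi,\dots,\phi),\qquad P_F''(\phi)\psi=\sum_kk(k-1)\hat f^{(k)}(\psi,\phi,\dots,\phi),
\]
both with values in $\g_1$. Put $Y_F(\phi)=\{P_F'(\phi),\phi\}\in\Sc$. We have $\int\phi\{a,b\}=\int a\{b,\phi\}$ for $a,b\in\g_1$. Hence the polynomial $Q=\{P_F,P_G\}_{Vl}$ satisfies
\begin{equation}\label{eq:Q}
Q(\phi)=\int\phi\{P_F'(\phi),P_G'(\phi)\}=\sum_kkf^{(k)}(Y_G(\phi),\phi,\dots,\phi).
\end{equation}
By the same identity and the symmetry of the Hessians, its gradient is
\begin{equation}\label{eq:Q'}
Q'=\{P_F',P_G'\}+P_F''Y_G-P_G''Y_F.
\end{equation}
Let $F$, $G$ and $\phi$ range over bounded subsets of $\h_\ell$, $\h_j$ and $\Sc$. Then $Y_F(\phi)$ and $Y_G(\phi)$ are bounded in $\Sc$, so $Q'(\phi)$ stays in a box. By polarization, $Q=P_{[F,G]}$ for a unique $[F,G]\in\h_{\ell+j-1}$, which stays in a bounded set. This defines the bracket and proves (A1).

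By \eqref{eq:Q} and polarization, $F\mapsto[F,G]$ is pointwise continuous, which gives (A2). Integrating \eqref{eq:Q'} against $Y_H$ gives an identity of the form \eqref{eq:jac} for $P_{[[F,G],H]}$, and the Jacobi identity follows in the same way. By \eqref{eq:fact}, the bracket extends that of $\G_\infty$. By Theorem \ref{thm:crit}, $\Hf_\infty^*$ is a Poisson vector space.

\emph{States are distributions.} For $0<\delta\le1$, let $R_\delta u=\chi(\delta\,\cdot)(\eta_\delta*u)$, with a standard cutoff $\chi$ and mollifier $\eta_\delta$. Each $f\in\h_k$ is a bounded multilinear form on $\Sc$, hence a tempered distribution by the kernel theorem. So $f_\delta=R_\delta^{\otimes k}f$ is a test function, and $f_\delta\to f$ pointwise on $\Sc^k$.

We have $\hat f_\delta=R_\delta\hat f(R_\delta^t\,\cdot,\dots,R_\delta^t\,\cdot)$. The operators $R_\delta$ on $\g_1$ and $R_\delta^t$ on $\Sc$ preserve bounded sets uniformly in $\delta$, so the family $f_\delta$ is bounded in $\h_k$. Hence a state is determined by its restriction to test functions, which is a distribution. This completes (a).

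\emph{Proof of (b).} Evaluation $\Sc^k\to\h_k^*$ is a bounded multilinear map on a metrizable space, so it is continuous. Hence $\iota$ is smooth. Let $F$ and $G$ be the derivatives of $\Fc$ and $\Gc$ at $\iota(\phi)$. The gradients of the pullbacks at $\phi$ are $P_F'(\phi)$ and $P_G'(\phi)$. Both sides of the asserted identity then equal $P_{[F,G]}(\phi)$.

\emph{Proof of (c).} Lemma \ref{lem:kernel} gives $\W_\infty\in\Hf_\infty$, and $P_{\W_\infty}=\Hc_{Vl}$. For $f\in\g_\ell$, formula \eqref{eq:Q} gives
\[
[f,\W_\infty]=\sum_{i\le\ell}v_i\cdot\nabla_{x_i}f-2\Sym\sum_{i\le\ell}\nabla_{v_i}f\cdot\nabla W(x_i-x_{\ell+1}).
\]
So Hamilton's equation, tested against $f$, is \eqref{eq:BBGKY} with $N=\infty$ and $\hbar=0$. By (a), testing against these $f$ is enough.
\end{proof}

\subsection{From Newton to Vlasov without cutoff}
We use Hoeffding's theorem \cite{Hoe}: if $h\in L^1(\phi^{\otimes k})$ is symmetric, then $\ep_{k,N}h(Z_N)\to\int h\phi^{\otimes k}$ almost surely.

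\begin{proof}[Proof of Theorem \ref{thm:riesz}]
For a pair $e=\{a,b\}$ of labels write $y_e=x_a-x_b$. Put $\kappa=2s+1$. The proof of \eqref{eq:hom} for $\hbar=0$ is pointwise, so that identity holds for $F,G\in\Kf_s$ at configurations with distinct positions.

\emph{Step 1: the kernels.} Each component $f$ of an element of $\Kf_s$ satisfies, with $w=\prod_i\ip{z_i}^m$ for some $m$,
\[
|f|+|\nabla_vf|\le Cw\Big(1+\sum_e|y_e|^{-s}\Big),\qquad|\nabla_xf|\le Cw\Big(1+\sum_e|y_e|^{-s-1}\Big).
\]
In the logarithmic case these bounds hold for any small $s>0$, and we use such an $s$ in Steps 1 and 2.

A Poisson bracket pairs an $x$-derivative with a $v$-derivative. So, up to polynomial weights, the worst terms of $f\wedge_rg$ are $|y_e|^{-s-1}|y_{e'}|^{-s}$. If $e\ne e'$, such a term is integrable against $\phi^{\otimes k}$: integrate first over a particle in $e\setminus e'$, and use $s+1<d$. The case $e=e'$ occurs only if $r\ge2$ and both $f$ and $g$ are singular. Hence $f\wedge_1g$ is integrable, and for $r\ge2$ and $0<\theta\le1$,
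\begin{equation}\label{eq:J}
\int_{\min_e|y_e|>\theta}|f\wedge_rg|\,\phi^{\otimes k}\le CJ(\theta),\qquad J(\theta)=1+|\log\theta|+\theta^{d-\kappa}.
\end{equation}
If $g$ is smooth, $J$ can be replaced by $1$.

Since $s<d-1$, the pointwise gradient of $W$ is its distributional gradient. Fubini's theorem then gives
\begin{equation}\label{eq:tree}
\sum_{\ell,j}\int(f^{(\ell)}\wedge_1g^{(j)})\,\phi^{\otimes(\ell+j-1)}=\{P_F,P_G\}_{Vl}(\phi).
\end{equation}

\emph{Step 2: convergence.} Let $N\theta_N^d\to0$. Let $I$ be the set of $i\le N$ such that $|x_i-x_j|>\theta_N$ for all other $j\le N$. Let $n=|I|$, and let $Z_I$ be the corresponding configuration. The spatial density of $\phi$ is bounded, so $\mathbb P(i\notin I)\le CN\theta_N^d\to0$. Hence $n/N\to1$ in probability. For a symmetric kernel $h$, and $n\ge k$,
\begin{equation}\label{eq:U}
\ep_{k,n}h(Z_I)=\frac{(N)_k}{(n)_k}\cdot\frac1{(N)_k}\sum_{\mathbf j\in P_k^N}h_{\mathbf j}\mathbf 1_{\mathbf j\subset I}.
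\end{equation}
The first factor tends to $1$ in probability.

Suppose that $h$ is integrable. Removing the indicators changes the second factor in $L^1$ by at most $\mathbb E[|h(z_1,\dots,z_k)|\mathbf 1_{\{1,\dots,k\}\not\subset I}]$, which tends to $0$. By Hoeffding's theorem, \eqref{eq:U} tends to $\int h\phi^{\otimes k}$ in probability. This gives $F_{New}(Z_I)\to P_F(\phi)$. With \eqref{eq:tree}, it also shows that the terms $r=1$ of \eqref{eq:hom} converge to the Vlasov bracket.

The terms $r\ge2$ have coefficients $O(1/n)$. By \eqref{eq:J} and \eqref{eq:U}, they tend to $0$ in probability if $J(\theta_N)=o(N)$, and always if $G\in\G_\infty$.

Take $\theta_N=N^{-1/(d-1)}$. Then $N\theta_N^d\to0$, and $J(\theta_N)=o(N)$ because $\kappa-d<d-1$. This proves (a).

Next take $\theta_N=N^{-2/d}/\log N$. The probability that any particle is deleted is at most $CN^2\theta_N^d\to0$. Also $J(\theta_N)=o(N)$ if $\kappa<3d/2$, that is, if $s<(3d-2)/4$. This proves the positive assertions of (b).

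\emph{Step 3: sharpness.} Let $\kappa\ge3d/2$, so that $s>0$. Write $y=x_1-x_2$ and $u=v_1-v_2$, and take the two-particle observables $F=V$ and $G=\frac12|u|^2V$. Then $F\wedge_2G=-4s\,h$ with $h=(u\cdot y)|y|^{-\kappa-1}$. The term $r=1$ of \eqref{eq:hom} converges to the Vlasov bracket. The term $r=2$ is
\[
-\frac{8s}{N(N-1)^2}T_N,\qquad T_N=\sum_eh_e,
\]
where $e$ runs over the pairs in $\{1,\dots,N\}$. Put $\sigma=N^{-2/d}$, so that $\sigma^{-\kappa}\ge N^3$. It suffices to bound $\mathbb P(|T_N|\ge\sigma^{-\kappa})$ away from $0$.

Choose a ball $\Omega\subset\R^{2d}$ on which $\phi$ has a positive lower bound. Fix a pair $e$, and condition on values in $\Omega$ for its two particles. Every other pair contains an unconditioned particle, and $\int(1+|v|)\phi\,dv$ is bounded. Since $N^2\sigma^d=1$ and $\kappa>d$, we get conditionally
\[
\mathbb P\Big(\min_{e'\ne e}|y_{e'}|\le\eta\sigma\Big)\le C\eta^d,\qquad\mathbb E\sum_{e'\ne e}|h_{e'}|\mathbf 1_{|y_{e'}|>\eta\sigma}\le C\eta^{d-\kappa}\sigma^{-\kappa}.
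\]
Fix $\eta$ small and then $L$ large, independently of $N$, so that the event
\[
A'_e=\Big\{\min_{e'\ne e}|y_{e'}|>\eta\sigma,\quad\sum_{e'\ne e}|h_{e'}|\le L\sigma^{-\kappa}\Big\}
\]
has conditional probability at least $1/2$.

Let $A_e$ be the event that both particles of $e$ lie in $\Omega$, that $|y_e|\le\delta\sigma$, and that their relative velocity $u_e$ satisfies $|u_e\cdot y_e|\ge c|y_e|$. For a small $c>0$ depending only on $\Omega$, we have $\mathbb P(A_e)\ge c'\delta^dN^{-2}$ for large $N$, with $c'>0$. Fix $\delta<\eta$ with $c\delta^{-\kappa}\ge L+1$. The events $A_e\cap A'_e$ are then disjoint, and $|T_N|\ge\sigma^{-\kappa}$ on each. Their union has probability at least $\frac12\binom N2c'\delta^dN^{-2}$. This completes (b).

\emph{Step 4: double brackets.} For a two-particle observable $f$ and $g\in\g_1$, we have $[f,g]=\{f,g_1+g_2\}$. In $\Hf_\infty$ this holds in the sense of distributions, by \eqref{eq:Q}. For the Newtonian bracket it holds pointwise away from collisions, by \eqref{eq:hom} and $C^n_{211}=1$.

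On functions of $(y,u)$, the map $[\cdot,K]$ acts as $u\cdot\nabla_y$, and $[\cdot,Q_{ab}]$ acts as $u^a\partial_{y^b}+u^b\partial_{y^a}$. Now
\[
\frac12\sum_{a,b}(u^a\partial_{y^b}+u^b\partial_{y^a})^2-(u\cdot\nabla_y)^2=|u|^2\Delta_y,
\]
so $D=|u|^2\Delta W(y)$. For $s=d-2$ we have $\Delta W=-c_d\delta_0$ with $c_d>0$. Hence $D$ vanishes away from collisions, while
\[
P_D(\phi)=-c_d\int|v-v'|^2\phi(x,v)\phi(x,v')\,dx\,dv\,dv'<0.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{DJ} M. Duerinckx and P.-E. Jabin, \emph{A duality method for mean-field limits with singular interactions: The 2D Vlasov--Poisson equation and fluctuations}, arXiv:2608.04104.

\bibitem{Gib} J. Gibbons, \emph{Collisionless Boltzmann equations and integrable moment equations}, Phys. D \textbf{3} (1981).

\bibitem{Gl1} H. Gl\"ockner, \emph{Applications of hypocontinuous bilinear maps in infinite-dimensional differential calculus}, in Generalized Lie Theory in Mathematics, Physics and Beyond, Springer, 2009; arXiv:math/0701072.

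\bibitem{Gl2} H. Gl\"ockner, \emph{Aspects of differential calculus related to infinite-dimensional vector bundles and Poisson vector spaces}, arXiv:2203.01625.

\bibitem{GP} F. Golse and T. Paul, \emph{The Schr\"odinger equation in the mean-field and semiclassical regime}, Arch. Ration. Mech. Anal. \textbf{223} (2017).

\bibitem{Hoe} W. Hoeffding, \emph{The strong law of large numbers for U-statistics}, Institute of Statistics Mimeo Series 302, University of North Carolina, 1961.

\bibitem{IT} Z. R. Iwi\'nski and \L. A. Turski, \emph{Canonical theories of systems interacting electromagnetically}, Lett. Appl. Engrg. Sci. \textbf{4} (1976).

\bibitem{Len} A. Lenard, \emph{States of classical statistical mechanical systems of infinitely many particles. II}, Arch. Rational Mech. Anal. \textbf{59} (1975).

\bibitem{MMW} J. E. Marsden, P. J. Morrison and A. Weinstein, \emph{The Hamiltonian structure of the BBGKY hierarchy equations}, Contemp. Math. \textbf{28} (1984).

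\bibitem{MW} J. E. Marsden and A. Weinstein, \emph{The Hamiltonian structure of the Maxwell--Vlasov equations}, Phys. D \textbf{4} (1982).

\bibitem{MeNPRS} D. Mendelson, A. R. Nahmod, N. Pavlovi\'c, M. Rosenzweig and G. Staffilani, \emph{A rigorous derivation of the Hamiltonian structure for the nonlinear Schr\"odinger equation}, Adv. Math. \textbf{365} (2020).

\bibitem{MNPRS} J. K. Miller, A. R. Nahmod, N. Pavlovi\'c, M. Rosenzweig and G. Staffilani, \emph{A rigorous derivation of the Hamiltonian structure for the Vlasov equation}, arXiv:2206.07589.

\bibitem{Mor} P. J. Morrison, \emph{The Maxwell--Vlasov equations as a continuous Hamiltonian system}, Phys. Lett. A \textbf{80} (1980).

\bibitem{NN} P. T. Nam and T. T. Nguyen, \emph{Propagation of chaos with singular potentials: A weighted duality approach}, arXiv:2611.25687.

\bibitem{NST} K.-H. Neeb, H. Sahlmann and T. Thiemann, \emph{Weak Poisson structures on infinite dimensional manifolds and hamiltonian actions}, arXiv:1402.6818.

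\bibitem{OR} A. Odzijewicz and T. S. Ratiu, \emph{Banach Lie--Poisson spaces and reduction}, Comm. Math. Phys. \textbf{243} (2003).

\bibitem{Zw} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
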